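\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\bfp{{\rm\bf p}}
\def\cC{{\mathcal{C}}}
\def\symgp{{\mathfrak{S}}}
\def\rats{{\mathbb{Q}}}
\def\sph{\mathbb{S}^2}
\def\Wr{\operatorname{Wr}}

\title{\bf A short proof of the formula for the number of ramified coverings
of the sphere by the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the formula, due to Goulden and Jackson and to Vakil,
that counts coverings of the sphere by the torus with one branch point of
arbitrary type and all others simple. The generating series for possibly
disconnected coverings is a Wronskian of solutions of a heat equation. This gives
a single differential equation for all genera, whose genus one part is solved in
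a few lines. Hurwitz's formula for the sphere is obtained along the way.
\end{abstract}

\section{Introduction}

Let $\alpha=(\alpha_1,\ldots,\alpha_m)$ be a partition of $n\ge1$ with
$l(\alpha)=m$ parts. Consider the meromorphic functions of degree $n$, on compact
connected Riemann surfaces of genus $g$, whose poles have orders
$\alpha_1,\ldots,\alpha_m$ and whose finite branch points are {\em simple}, that is,
have $n-1$ preimages each. These are the {\em almost simple} coverings of $\sph$
with {\em ramification type} $\alpha$. By the Riemann--Hurwitz formula the number
of finite branch points is
\begin{equation}\label{RH}
r=n+m+2g-2.
\end{equation}
Fix these points, and let $\mu_m^{(g)}(\alpha)$ be the number of such coverings up
to equivalence, each weighted as usual by the reciprocal of its number of
automorphisms. Write $\cC_\alpha$ for the set of permutations of cycle type
$\alpha$ in the symmetric group $\symgp_n$, and put
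$$K_\alpha=\frac{|\cC_\alpha|}{n!}\prod_{i=1}^m\frac{\alpha_i^{\alpha_i}}{(\alpha_i-1)!}.$$
This paper gives a new proof of the following result, which was conjectured by
Goulden, Jackson and Vainshtein~\cite{GJV}.

\begin{theorem}\label{T1}
For every partition $\alpha$ of $n\ge1$ with $m$ parts,
$$
\mu_m^{(1)}(\alpha)=\frac{(n+m)!}{24}\,K_\alpha
\left(n^m-n^{m-1}-\sum_{k=2}^m(k-2)!\,e_k\,n^{m-k}\right),
$$
where $e_k$ is the elementary symmetric function of degree $k$ in
$\alpha_1,\ldots,\alpha_m$.
\end{theorem}

The corresponding result for the sphere,
\begin{equation}\label{sphere}
\mu_m^{(0)}(\alpha)=(n+m-2)!\,K_\alpha\,n^{m-3},
\end{equation}
goes back to Hurwitz~\cite{H}. It is not assumed here, but comes out of the proof.

Theorem~\ref{T1} was first proved by Goulden and Jackson~\cite{GJ} and,
independently, by Vakil~\cite{V}. Goulden and Jackson start from the solution in
genus zero and check that the conjectured series satisfies the cut-and-join
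equation. This requires symmetrization, the evaluation of several multiple sums,
and two identities verified by computer. Vakil obtains recurrences from divisor
relations and deformation theory on spaces of stable maps, and solves them by
counting graphs. The theorem can also be deduced from the formula of Ekedahl,
Lando, Shapiro and Vainshtein~\cite{ELSV}, by evaluating Hodge integrals in genus
one. The proof below needs no moduli spaces, no cut-and-join equation and no machine
computation. Apart from Hurwitz's encoding, which is recalled in the next
section, it quotes only textbook results: the exponential formula, the classical
formulas for characters of $\symgp_n$, Cayley's count of trees, and Lagrange's
theorem.

\section{Hurwitz's encoding of ramified coverings}\label{Senc}

Hurwitz~\cite{H} showed that $n!\,\mu_m^{(g)}(\alpha)$ is the number of sequences
$(\sigma_1,\ldots,\sigma_r)$ of transpositions, with $r$ given by~(\ref{RH}), that
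generate a transitive subgroup of $\symgp_n$ and have product in $\cC_\alpha$.
Every transitive sequence of transpositions arises in this way, for exactly one
$\alpha$ and one $g\ge0$. Let $\bfp=(p_1,p_2,\ldots)$ be indeterminates, let
$p_\alpha=p_{\alpha_1}\cdots p_{\alpha_m}$, and define
$$
\Phi=\sum_{g\ge0}\Phi_g,\qquad
\Phi_g=\sum_{n\ge1}\sum_{\alpha\vdash n}\mu_m^{(g)}(\alpha)\,
\frac{u^r}{r!}\,x^np_\alpha,\qquad F_g=\Phi_g\big|_{u=1},
$$
where $m=l(\alpha)$ and $r$ is given by~(\ref{RH}). By the exponential formula,
$\tau=e^\Phi$ is the corresponding series for all sequences of transpositions,
transitive or not.

We use the following facts about the irreducible characters $\chi^\lambda$ of
$\symgp_n$ (see~\cite[I.3 and I.7]{M}). If the $p_k$ are regarded as power sums,
then $p_\alpha=\sum_{\lambda\vdash n}\chi^\lambda(\alpha)S_\lambda$, where
$S_\lambda$ is the Schur function. In the representation indexed by $\lambda$,
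whose dimension is denoted by $d_\lambda$, the sum of all transpositions acts as
the scalar $\kappa_\lambda=\sum_{(i,j)\in\lambda}(j-i)$. Taking the trace of the
$r$-th power of this sum gives the well-known expansion
\begin{equation}\label{schur}
\tau=\sum_\lambda\frac{d_\lambda}{|\lambda|!}\,S_\lambda\,
x^{|\lambda|}e^{u\kappa_\lambda},
\end{equation}
over all partitions $\lambda$, including the empty one. Let
$V(z_1,\ldots,z_M)=\prod_{i<j}(z_i-z_j)$. If $\lambda$ has at most $M$ parts and
$l_i=\lambda_i+M-i$ for $1\le i\le M$, then
\begin{equation}\label{frob}
\frac{d_\lambda}{|\lambda|!}=\frac{V(l_1,\ldots,l_M)}{l_1!\cdots l_M!},\qquad
S_\lambda(z_1,\ldots,z_M)=\frac{\det\big(z_i^{l_j}\big)}{V(z_1,\ldots,z_M)}.
\end{equation}
If $\lambda$ has more than $M$ parts then $S_\lambda(z_1,\ldots,z_M)=0$.

The approach taken here is to replace the cut-and-join equation, which mixes the
individual $p_k$, by an equation for $\Phi$ in which $\bfp$ is only a parameter.
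It belongs to a familiar circle of ideas. Okounkov~\cite{O} showed that $\tau$ is
a specialization of a tau function of the Toda hierarchy, in which the lattice
shift is $x\mapsto e^ux$; see also~\cite{T,BTT}. The equation of
Theorem~\ref{Tde} is in effect the first modified KP equation, in the set of
times that has been specialized. It has the form of the intermediate long wave
equation, which Buryak~\cite{B} showed to govern linear Hodge integrals. Other
Toda equations have been used to obtain recurrences for Hurwitz numbers
in~\cite{P,DYZ,L}. No originality is claimed for this integrable structure, and
none of these results is assumed. The contribution of this paper is the
observation that this one equation, which has an elementary proof, leads directly
to Theorem~\ref{T1}.

\section{The differential equation}\label{Sde}

Let
$$
D=x\frac{\partial}{\partial x},\qquad
H=\frac{\partial}{\partial u}-\frac12\left(D^2+D\right),\qquad
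\Wr(f_1,\ldots,f_M)=\det\left(D^{M-j}f_i\right)_{1\le i,j\le M}.
$$
Note that $e^{cuD}$ is the substitution $x\mapsto e^{cu}x$. The first lemma is
the classical Darboux--Crum transformation for a heat equation (see~\cite{MS}).
It will be applied in the field $\rats(z_1,\ldots,z_N)((u))((x))$ of formal
Laurent series.

\begin{lemma}\label{Ldarboux}
Suppose that $Hf_i=0$ for $1\le i\le N+1$, and that $W=\Wr(f_1,\ldots,f_N)\ne0$.
Let $q=DW/W$. Then $Q=\Wr(f_1,\ldots,f_{N+1})/W$ satisfies $HQ=(Dq)\,Q$.
\end{lemma}

\begin{proof}
Define an operator $P$ by $Pf=\Wr(f,f_1,\ldots,f_N)/W$. It annihilates
$f_1,\ldots,f_N$, and expansion along the first row gives
$P=D^N-qD^{N-1}+\cdots$. For any series $a$, the product rule gives
$$H\circ aD^j-aD^j\circ H=(Ha)D^j-(Da)D^{j+1}.$$
Hence $R=HP-PH-(Dq)P$ is a differential operator in $D$ alone, and its order is
less than $N$ because the terms in $D^N$ cancel. But $R$ annihilates
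$f_1,\ldots,f_N$, whose Wronskian is nonzero, so $R=0$. The equation
$Rf_{N+1}=0$ is the result, since $Pf_{N+1}=\pm Q$.
\end{proof}

\begin{theorem}\label{Tde}
The series $\Omega=2\sinh(uD/2)\,\Phi$ satisfies
\begin{equation}\label{de}
\frac{\partial\Omega}{\partial u}=\frac12(D\Omega)^2+\cosh(uD/2)\,D^2\Phi.
\end{equation}
\end{theorem}

\begin{proof}
The coefficient of $x^n$ in~(\ref{de}) involves only $p_1,\ldots,p_n$, and the
first $N$ power sums in $N$ variables are algebraically independent. It is
therefore enough to prove~(\ref{de}) when $p_k=z_1^k+\cdots+z_N^k$, for each
$N\ge1$. Fix $N$, and let
$$
b_k=x^ke^{uk(k+1)/2}\quad(k\in\mathbb{Z}),\qquad
f_i=\sum_{l\ge0}\frac{z_i^l}{l!}\,b_{l-N}.
$$
Since $Db_k=kb_k$, we have $Hb_k=0$, and so $Hf_i=0$. By the Cauchy--Binet formula
and Vandermonde's determinant,
$$
\Wr(f_1,\ldots,f_M)=\sum_{l_1>\cdots>l_M\ge0}\det\big(z_i^{l_j}\big)\,
\frac{V(l_1,\ldots,l_M)}{l_1!\cdots l_M!}\,\prod_{i=1}^Mb_{l_i-N}.
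$$
Write $l_i=\lambda_i+M-i$. When $\lambda$ is empty the last product is
$B_M=b_{M-N-1}\cdots b_{-N}$. Since $b_k/b_{k-1}=xe^{uk}$, adding the cell $(i,j)$
to $\lambda$ multiplies the product by $xe^{u(M-N+j-i)}$. Thus, by~(\ref{schur})
and~(\ref{frob}),
$$
\Wr(f_1,\ldots,f_M)=V(z_1,\ldots,z_M)\,B_M\;e^{(M-N)uD}\tau,
$$
where $\tau$ is evaluated at the power sums of $z_1,\ldots,z_M$.

Use this with $M=N$, and with $M=N+1$ and $z_{N+1}=0$. The power sums are the
same in the two cases, and $B_{N+1}=B_N$ because $b_0=1$. Also $DB_N/B_N$ is a
constant. So, in Lemma~\ref{Ldarboux},
$$
Dq=D^2\Phi,\qquad Q=z_1\cdots z_N\,e^Y,\quad\mbox{where}\quad Y=(e^{uD}-1)\Phi,
$$
and the lemma states that
$$
\frac{\partial Y}{\partial u}-\frac12DY=\frac12(DY)^2+D^2\left(\frac12Y+\Phi\right).
$$
Now apply the substitution $e^{-uD/2}$. It sends $Y$ to $\Omega$, the left hand
side to $\partial\Omega/\partial u$, and $\frac12Y+\Phi$ to $\cosh(uD/2)\Phi$.
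This gives~(\ref{de}).
\end{proof}

Next we restrict~(\ref{de}) to genera zero and one. Let
$$
v=D^2F_0,\qquad G=F_1+\frac{v}{24},\qquad
E=\sum_{k\ge1}p_k\frac{\partial}{\partial p_k},\qquad L=E-vD.
$$

\begin{corollary}\label{Cde}
$Lv=v$ and $(L+1)DG=\frac1{12}D^2v$.
\end{corollary}

\begin{proof}
Call $r-n-l(\alpha)$ the {\em excess} of a monomial $u^rx^np_\alpha$. Excesses add
under multiplication, and $u\,\partial/\partial u$ acts as $D+E+j$ on terms of
excess $j$. By~(\ref{RH}), $\Phi_g$ has excess $2g-2$. Hence the terms of
$\Omega=(uD+\frac1{24}u^3D^3+\cdots)\Phi$ have excesses $-1,1,3,\ldots$, and the
parts of excess $-1$ and $1$ become $DF_0$ and $DG$ at $u=1$. Since
$\cosh(uD/2)=1+\frac18u^2D^2+\cdots$, the parts of~(\ref{de}) of excess $-2$ and
$0$ become
\begin{align*}
(D+E-1)DF_0&=\tfrac12v^2+v,\\
(D+E+1)DG&=vD^2G+D^2F_1+\tfrac18D^2v.
\end{align*}
The first equation is $(E-1)DF_0=\frac12v^2$, and applying $D$ gives $Lv=v$. In
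the second, substitute $F_1=G-v/24$ and cancel $D^2G$.
\end{proof}

\section{The generating series $F_0$ and $F_1$}\label{Sgs}

The series $F_1$ can be expressed in terms of $v$ before $v$ is known. The answer
has the logarithmic form that is familiar in genus one from topological field
theory~\cite{DW}.

\begin{theorem}\label{TF1}
$24F_1=\log(1+Dv)-v$.
\end{theorem}

\begin{proof}
Let $w=1+Dv$. The operator $L$ is a derivation, and $LD=DL+(Dv)D$. Since $Lv=v$,
we have $Lw=LDv=Dv+(Dv)^2=w\,Dv$, so $L\log w=Dv$. Therefore
$$(L+1)D\log w=DL\log w+wD\log w=2D^2v.$$
By Corollary~\ref{Cde}, the series $h=24G-\log w$ satisfies $(L+1)Dh=0$. Neither
$h$ nor $v$ has a term in $x^0$. If $h_nx^n$ were the lowest nonzero term of $h$,
we would have $n(E+1)h_n=0$, which is impossible because the eigenvalues of $E$ are
nonnegative. So $h=0$.
\end{proof}

To describe $v$ we use the change of variables of~\cite{GJ}. Let
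$$
\psi_0(t)=\sum_{k\ge1}\frac{k^k}{k!}\,p_kt^k,\qquad \psi_1(t)=t\psi_0'(t),
$$
and let $s$ be the unique solution in $\rats[\bfp][[x]]$ of $s=xe^{\psi_0(s)}$.

\begin{lemma}\label{Lv}
$v=\psi_0(s)$ and $1+Dv=(1-\psi_1(s))^{-1}$.
\end{lemma}

\begin{proof}
Let $v_m$ be the part of $v$ of degree $m$ in $\bfp$, so $v_0=0$. The equation
$Lv=v$ says that $(m-1)v_m=\sum_{i=1}^{m-1}v_i\,Dv_{m-i}$, and so it determines
$v$ from $v_1$. By~(\ref{RH}), a transitive sequence in $\symgp_k$ has $g=0$ and
$m=1$ if and only if it has length $k-1$. As D\'enes~\cite{De} observed, such
sequences are the trees on $\{1,\ldots,k\}$ with ordered edges, so by Cayley's
formula there are $(k-1)!\,k^{k-2}$ of them. Thus $[p_kx^k]F_0=k^{k-2}/k!$, and
$v_1=\psi_0(x)$.

The series $y=\psi_0(s)$ has the same parts of degrees $0$ and $1$ in $\bfp$ as
$v$. Applying $D$ and $E$ to $y=\psi_0(xe^y)$ gives
$$Dy=\psi_1(s)(1+Dy),\qquad Ey=y+\psi_1(s)Ey.$$
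Hence $1+Dy=(1-\psi_1(s))^{-1}$ and $Ey=y(1+Dy)$. The latter is the equation
satisfied by $v$, so $y=v$.
\end{proof}

\section{The proof of Theorem~\ref{T1}}

It remains to extract coefficients, which is essentially the calculation
of~\cite[Section~4]{GJ} taken in reverse.

\begin{proof}
Lagrange's theorem~\cite[Section~1.2]{GJbook} states that, for any formal power
series $h(t)$,
$$[x^n]\,h(s)=[t^n]\,h(t)\,(1-\psi_1(t))\,e^{n\psi_0(t)}.$$
Below, $\psi_i$ stands for $\psi_i(t)$. By Lemma~\ref{Lv},
\begin{align*}
[x^n]\,Dv&=[t^n]\,\psi_1e^{n\psi_0},\\
[x^n]\,\log(1+Dv)&=[t^n]\,(1-\psi_1)\log\Big(\frac1{1-\psi_1}\Big)e^{n\psi_0}
=[t^n]\Big(\psi_1-\sum_{k\ge2}\frac{\psi_1^k}{k(k-1)}\Big)e^{n\psi_0}.
\end{align*}
Let $\alpha\vdash n$ have $m$ parts. Since
$[p_\alpha]\exp\sum_kp_k/k=|\cC_\alpha|/n!$, we have
$$
[p_\alpha t^n]\,e^{n\psi_0+z\psi_1}
=[p_\alpha t^n]\exp\sum_{k\ge1}\frac{k^k(n+kz)}{(k-1)!}\,\frac{p_kt^k}{k}
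=K_\alpha\prod_{i=1}^m(n+\alpha_iz).
$$
Comparing coefficients of $z^k$ gives
$[p_\alpha t^n]\,\psi_1^ke^{n\psi_0}=K_\alpha\,k!\,e_k\,n^{m-k}$, where $e_1=n$
and $e_k=0$ for $k>m$. Therefore
$$
[p_\alpha x^n]\,v=K_\alpha n^{m-1},\qquad
[p_\alpha x^n]\log(1+Dv)=K_\alpha\Big(n^m-\sum_{k=2}^m(k-2)!\,e_k\,n^{m-k}\Big).
$$
The first of these is Hurwitz's formula~(\ref{sphere}), because $v=D^2F_0$. By
Theorem~\ref{TF1}, the second minus the first is equal to
$24\,[p_\alpha x^n]F_1=24\,\mu_m^{(1)}(\alpha)/(n+m)!$. This is Theorem~\ref{T1}.
\end{proof}

\end{document}
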